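\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bla}[1]{\textup{(}\textit{#1}\/\textup{)}}

\begin{document}
\title[PRINCIPAL BUNDLES AND LIE GROUPS]{LOCAL TRIVIALITY OF PRINCIPAL BUNDLES\\
CHARACTERIZES LIE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The converse of the cross-section theorem of Gleason and Palais is
established for arbitrary Hausdorff topological groups. It is proved
that a group is a finite-dimensional Lie group if and only if all its
free proper actions on Tychonoff spaces are locally trivial. For
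metrizable groups, actions on metrizable spaces suffice. For a locally
compact group the question is decided by a single explicit bundle with
compact base. In particular, the converse of Gleason's theorem, recently
obtained by Chirvasitu under a metrizability hypothesis, is shown to hold
for all compact groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This study is concerned with the relation between the two usual notions
of a principal bundle.

In the first one, going back to Cartan, a group $G$ acts freely on a space
$X$, and the element carrying a point to another point of its orbit
depends continuously on the pair. In the second one, $X$ is locally
a product of the orbit space and the group. Gleason \cite{G} proved
that the first property implies the second when $G$ is a compact Lie
group and $X$ is a Tychonoff space. Palais \cite{P} extended this to
all Lie groups. The problem considered here is to determine all
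topological groups for which this implication holds.

The best result in the converse direction known to us is due to Chirvasitu
\cite{C2}. It concerns compact groups whose identity component has
metrizable abelianization, and says that among them only Lie
groups have the property. That work leaves the case of a general compact
group unsettled, and it does not treat non-compact groups.

We shall solve the problem completely. \emph{A Hausdorff topological group
has the property if and only if it is a finite-dimensional Lie group.} No
compactness, completeness or countability is assumed. In particular, the
theorem of Gleason and Palais extends to no infinite-dimensional
Banach--Lie group.

A group which is not a Lie group has one of three defects, and each
of them calls for a different bundle. The exposition is divided
accordingly.

\smallskip
Section 2 fixes the terminology and states the known results on which we
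rely.

In Section 3 we deal with locally compact groups. A bundle with compact
base is built from the isometric frames of all irreducible representations of
a compact subgroup. A local section of this bundle forces a neighborhood of the
identity in the subgroup to be contractible in it. This already settles the
compact case.

In Section 4 we treat groups which are not complete. The bundle is
assembled from two dense cosets in the completion, distributed over the base
by a diagonal argument.

Section 5 contains the main construction, which applies to groups that are not
locally precompact. We first obtain non-trivial bundles whose transition
functions are arbitrarily close to the identity. These are then made
to converge to a single orbit. The delicate point is that the resulting
total space has to be completely regular. It is secured by a function which
separates two invariant closed sets, although their images in the base
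cannot be separated.

The three cases are put together in Section 6, where the main result is
stated as Theorem~\ref{thm:main}. In Section 7 we show, on the example of
Banach spaces, that non-paracompact bases cannot be avoided, and we discuss
the connections with earlier work. An appendix supplies the covering lemma
needed to obtain metrizable total spaces.

\section{Preliminary Material}

Topological groups are assumed to be Hausdorff. Actions are continuous and are
written on the right. A \emph{Lie group} is a finite-dimensional real
Lie group, with any number of components. Given a $G$-space $X$, we denote by
$p\colon X\to B=X/G$ the orbit map. This map is open.

\begin{defn}
A Hausdorff $G$-space $X$ is called \emph{principal} iff

\smallskip
\bla{pr1} The action is free and $B$ is Hausdorff.

\smallskip
\bla{pr2} The \emph{translation map} $\tau\colon X\times_BX\to G$, defined
by $z\,\tau(z,z')=z'$, is continuous.
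\end{defn}

Equivalently, the map $(z,g)\mapsto(z,zg)$ is a closed embedding of
$X\times G$ in $X\times X$. This means that the action is free and proper
in the sense of Bourbaki \cite[III, \S4]{B}. We say that $X$ is
\emph{locally trivial} if $B$ is covered by open sets $U$ for which $p^{-1}(U)$ is
isomorphic to $U\times G$ as a $G$-space over $U$. (In \cite{C2} the word
``principal'' is used for this stronger property.)

\begin{lem}\label{lem:triv}
For a principal $G$-space $X$ and an open set $U\subseteq B$ the following
are equivalent:

\bla{i} $X$ is trivial over $U$.

\bla{ii} There is a continuous section $s\colon U\to X$.

\bla{iii} There is a continuous equivariant map $f\colon p^{-1}(U)\to G$.
\end{lem}
\begin{proof}
Given $s$, put $f(z)=\tau\bigl(sp(z),z\bigr)$. Given $f$, the map $z\mapsto
zf(z)^{-1}$ is constant on orbits and descends to a section $s$. In both
cases $(p,f)$ and $(b,g)\mapsto s(b)g$ are mutually inverse. Finally,
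\bla{i} obviously implies \bla{ii}.
\end{proof}

Palais's theorem \cite[2.3.3 and 4.1]{P} will be used in the following form. Let
a Lie group act freely on a Tychonoff space, and suppose that each point
has a neighborhood $U$ for which $\{g: Ug\cap U\neq\varnothing\}$ is
relatively compact. Then the action is locally trivial.

\begin{pro}\label{pro:lie}
If $G$ is a Lie group then every Tychonoff principal $G$-space is locally
trivial.
\end{pro}
\begin{proof}
We only need the quoted theorem for the identity component $G^\circ$. By
\bla{pr2}, a point $z$ has an open neighborhood $U$ such that $\tau$ maps
$U\times_BU$ into a compact subset of $G^\circ$. Hence there are a
$G^\circ$-invariant open neighborhood $Z\subseteq UG^\circ$ of $z$ and a
continuous $G^\circ$-equivariant map $Z\to G^\circ$. The open sets $Zg$
corresponding to distinct cosets $G^\circ g$ are disjoint. Thus the map
extends to a continuous $G$-equivariant map $ZG\to G$.
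\end{proof}

Two structure theorems are taken from Hofmann and Kramer
\cite[Theorems A and C]{HK}. The second is a form of the splitting theorem of
Iwasawa and Glu\v skov.

\smallskip
\bla{hk1} If a compact group $K$ has a non-empty open subset whose inclusion in $K$ is
null-homotopic, then $K$ is a Lie group.

\smallskip
\bla{hk2} For each locally compact group $G$ there are a compact subgroup $K$, a
Lie group $L$ and a continuous open homomorphism $\varphi\colon K\times L\to G$ with
discrete kernel, such that $\varphi(k,1)=k$ for $k\in K$.

\smallskip
Finally, we recall some standard facts \cite[Chapter 3]{AT}. Every group $G$
is a dense subgroup of its completion $\widehat G$ with respect to the two-sided
uniformity, and $\widehat G$ is metrizable if $G$ is. The group is
\emph{complete} if $G=\widehat G$. It is \emph{locally precompact} if there is a
neighborhood $W$ of $1$ which, for each neighborhood $V$ of $1$, is covered by
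finitely many left translates of $V$. We may take $W$ symmetric, and then it is
totally bounded in the two-sided uniformity. Hence a complete locally
precompact group is locally compact. The topology of any group is generated by
bounded continuous right-invariant pseudometrics. For a metrizable group
one such metric suffices.

\section{Locally Compact Groups \& Bundles of Frames}

Let $G$ be a locally compact group. We fix $K$, $L$ and $\varphi$ as in
\bla{hk2}. Let $\mathcal T$ be a complete set of mutually inequivalent irreducible
unitary matrix representations of $K$. For $\rho\in\mathcal T$ of dimension $n$,
let us consider the Stiefel manifold
\[
J_\rho=\bigl\{\,b\in M_{2n\times n}(\mathbb C): b^*b=I_n\,\bigr\}
\]
with the action $b\cdot k=b\rho(k)$ and the base point $b_\rho=\binom{I_n}{0}$.
Let
\[
Y=\prod_{\rho\in\mathcal T}J_\rho,\qquad y_0=(b_\rho)_{\rho\in\mathcal T}.
\]
The space $Y$ is compact. The diagonal action of $K$ is free, because
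$b\rho(k)=b$ implies $\rho(k)=I_n$, and $\mathcal T$ separates the points of $K$.

\begin{lem}\label{lem:contr}
For each neighborhood $O$ of $y_0$ there is an open neighborhood $W$ of $1$ in $K$
such that $k\mapsto y_0k$ is a null-homotopic map from $W$ to $O$.
\end{lem}
\begin{proof}
There are a finite set $\mathcal S\subseteq\mathcal T$ and contractible open
neighborhoods $O_\rho$ of $b_\rho$, for $\rho\in\mathcal S$, such that
\[
\prod_{\rho\in\mathcal S}O_\rho\times\prod_{\rho\notin\mathcal S}J_\rho\subseteq O.
\]
Let $W$ consist of all $k$ with $b_\rho\rho(k)\in O_\rho$ for $\rho\in\mathcal S$.
The homotopy is defined coordinatewise. For $\rho\in\mathcal S$ we use a
contraction of $O_\rho$. For $\rho\notin\mathcal S$ we use
\[
(k,t)\mapsto\begin{pmatrix}\cos(\pi t/2)\,\rho(k)\\ \sin(\pi t/2)\,I_n\end{pmatrix}
\in J_\rho,\qquad 0\leq t\leq1,
\]
whose value at $t=1$ does not depend on $k$.
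\end{proof}

We pass to the induced space $X_G=(Y\times G)/K$. Its points are classes
$[y,g]$, with $[yk,g]=[y,kg]$, and the action is $[y,g]h=[y,gh]$.

\begin{lem}
The space $X_G$ is a locally compact principal $G$-space with compact orbit
space. If $G$ is compact, or metrizable, then so is $X_G$.
\end{lem}
\begin{proof}
Passing to the orbit space of a compact group preserves the Hausdorff property,
local compactness and metrizability. If $G$ is metrizable then $\mathcal T$ is
countable, so $Y$ is metrizable. Further, $X_G/G=Y/K$, and $G$ acts freely
because $K$ acts freely on $Y$. Each compact subset of $X_G$ lies in the image of
$Y\times C$ for a compact set $C\subseteq G$. An element carrying one point of
this image to another belongs to the compact set $C^{-1}KC$. Thus
$(z,g)\mapsto(z,zg)$ is a proper injection of locally compact spaces, and
hence a closed embedding.
\end{proof}

\begin{thm}\label{thm:lc}
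A locally compact group $G$ is a Lie group if and only if $X_G$ is locally trivial.
\end{thm}
\begin{proof}
One implication is Proposition~\ref{pro:lie}. Let us assume that $X_G$ is
locally trivial. Then there is a continuous equivariant $G$-valued map $f$ on an
invariant open neighborhood of $[y_0,1]$. Multiplying it on the left by a
constant, we may suppose that $f[y_0,1]=1$. The map $y\mapsto f[y,1]$ is
defined on a neighborhood $O$ of $y_0$, and
\[
f[y_0k,1]=f[y_0,k]=k
\]
for each $k\in K$. By Lemma~\ref{lem:contr} there are an open neighborhood $W$ of
$1$ in $K$ and a homotopy $h\colon W\times[0,1]\to G$ from the inclusion to a
constant map.

The subgroup $\varphi(K\times L)$ is open and closed, so it contains the image of $h$.
The map $\varphi$ is a covering of this subgroup. Therefore $h$ lifts to a homotopy
$\tilde h\colon W\times[0,1]\to K\times L$ with $\tilde h(k,0)=(k,1)$. The map
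$\tilde h(\,\cdot\,,1)$ takes values in a discrete fiber of $\varphi$, so it is constant on a
smaller open neighborhood $W'$ of $1$. Projecting to $K$ we see that the
inclusion of $W'$ in $K$ is null-homotopic. According to \bla{hk1}, $K$ is a
Lie group. Hence so is $G$, which is locally isomorphic to $K\times L$.
\end{proof}

A free action of a compact group on a compact Hausdorff space is
automatically principal. We obtain the unrestricted converse of Gleason's
theorem.

\begin{cor}\label{cor:compact}
A compact group is a Lie group if and only if all its free actions on compact
Hausdorff spaces are locally trivial. \qed
\end{cor}

\section{Incomplete Groups}

In this section we assume that $G\neq\widehat G$, and we fix
$\xi\in\widehat G\setminus G$. Let $\kappa\geq|\widehat G|$ be a cardinal. The base will
be a Hausdorff space $B$ with the following property:

\smallskip
\bla{bs} The weight of $B$ is at most $\kappa$, and each non-empty open subset has
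cardinality $2^\kappa$.

\smallskip
The compact space $\{0,1\}^\kappa$ is of this type. There are also metrizable
examples, for a suitable $\kappa$. Let us put $\kappa_0=|\widehat G|$,
$\kappa_{n+1}=2^{\kappa_n}$ and $\kappa=\sup_n\kappa_n$. Then
\[
2^\kappa=\prod_n2^{\kappa_n}\leq\kappa^{\aleph_0}\leq2^\kappa,
\]
so the countable power of a discrete space of cardinality $\kappa$ satisfies
\bla{bs}.

\begin{lem}\label{lem:diag}
There is a set $P\subseteq B$ such that each continuous map $s\colon U\to\widehat G$,
defined on a non-empty open set $U\subseteq B$, takes the same value at a point of $P$ and
at a point outside $P$.
\end{lem}
\begin{proof}
There are at most $2^\kappa$ open sets, and each has a dense subset of cardinality
at most $\kappa$. Hence there are at most $2^\kappa$ such maps. Let us list them
as $s_\alpha$, $\alpha<2^\kappa$, with repetitions if necessary. The cofinality of $2^\kappa$
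exceeds $\kappa\geq|\widehat G|$, so each $s_\alpha$ has a fiber of cardinality
$2^\kappa$. By transfinite induction we choose in this fiber two distinct points
$b_\alpha$ and $b_\alpha'$, different from all points chosen before. The set
$P=\{b_\alpha:\alpha<2^\kappa\}$ has the required property.
\end{proof}

Let us consider the subspace
\[
X=(P\times G)\cup\bigl((B\setminus P)\times\xi G\bigr)\subseteq B\times\widehat G,
\]
on which $G$ acts by right multiplication in the second coordinate.

\begin{pro}\label{pro:incomplete}
The space $X$ is a principal $G$-space with orbit space $B$, and it has no
continuous section over any non-empty open set. If $B$ is compact then $X$ is
Tychonoff. If $B$ and $G$ are metrizable then so is $X$.
\end{pro}
\begin{proof}
The fibers of the projection $X\to B$ are the orbits. The projection is open, because both
$G$ and $\xi G$ are dense in $\widehat G$. Thus $B$ is the orbit space. The
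translation map is a restriction of $\bigl((b,g),(b,g')\bigr)\mapsto g^{-1}g'$, so
it is continuous. A section over $U$ is a continuous map $s\colon U\to\widehat G$
sending $U\cap P$ into $G$ and $U\setminus P$ into $\xi G$. These cosets are
disjoint, which contradicts Lemma~\ref{lem:diag}. The remaining assertions
are inherited from $B\times\widehat G$.
\end{proof}

\section{Groups That Are Not Locally Precompact}

Throughout this section $G$ is not locally precompact. In particular it is not
discrete. Let $\W$ be a base of symmetric open neighborhoods of $1$.

Two variants of the construction will be carried out simultaneously. In the
\emph{general variant}, $\Lambda$ is the set of non-empty finite subsets of
$G$, directed by inclusion. In the \emph{metrizable variant}, $G$ is
metrizable, $\W$ is a strictly decreasing sequence and $\Lambda=\N$. In both cases
$\Lambda$ is an infinite directed set without a largest element.

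\subsection{Wandering Sets}

Let us fix $W\in\W$. There is a symmetric open neighborhood $V$ of $1$ such that
$W$ is not covered by finitely many left translates of $V^4$. Hence we can choose,
inductively, elements $c_k\in W$ satisfying
\begin{equation}\label{sep}
c_j^{-1}c_k\notin V^4\qquad(j,k\in\N,\ j\neq k).
\end{equation}

\begin{defn}
A set $Z\subseteq G$ is called \emph{wandering} iff each point of $G$ has a
neighborhood which meets $c_kZ$ for only finitely many $k$.
\end{defn}

By \eqref{sep}, a set $hV$ meets at most one of the sets $c_kV$. Thus $V$ is
wandering. Subsets, right translates and finite unions of wandering sets are
wandering. In particular, so is $VS$ for each finite set $S\subseteq G$.

\begin{lem}\label{lem:beta}
There are continuous functions $\beta_\lambda\colon G\to[0,1]$, $\lambda\in\Lambda$,
such that

\bla{i} Each set $\{\beta_\lambda\neq0\}$ is wandering.

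\bla{ii} Each point of $G$ has a neighborhood on which $\beta_\lambda=1$ for all
sufficiently large $\lambda$.
\end{lem}
\begin{proof}
In the general variant, let $\beta\colon G\to[0,1]$ be a continuous function which
equals $1$ near the identity and vanishes outside $V$. We put
$\beta_S(h)=\max_{s\in S}\beta(hs^{-1})$.

In the metrizable variant, $G$ is the union of an increasing sequence of wandering
open sets $O_n$. This is proved in the appendix. We put
$\beta_n(h)=\min\{1,\,n\operatorname{dist}(h,G\setminus O_n)\}$.
\end{proof}

\subsection{The Base Space}

A filter is called \emph{free} if the intersection of its members is empty.

\begin{lem}\label{lem:filters}
There are disjoint sets $A_0$ and $A_1$, a bijection $\iota\colon A_1\to\Lambda$,
free filters $\F_x$ on $A_1$ for $x\in A_0$, and free filters $\F_y$ on $A_0$ for
$y\in A_1$, such that

\bla{i} $\{y:\iota(y)\geq\lambda\}\in\F_x$ for all $x\in A_0$ and $\lambda\in\Lambda$.

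\bla{ii} For every choice of sets $P_a\in\F_a$, where $a\in A_0\cup A_1$, there are
$x\in A_0$ and $y\in A_1$ with $y\in P_x$ and $x\in P_y$.

In the metrizable variant all the filters have countable bases.
\end{lem}
\begin{proof}
In the general variant let $A_1=\Lambda$, let $\iota$ be the identity, and let $A_0$ be a set
of larger cardinality. Let each $\F_x$ be the filter of tails and each $\F_y$ the
cofinite filter. Every $P_x$ contains some element $y(x)$. There is $y$ such
that $y(x)=y$ for infinitely many $x$, and one of these $x$ lies in $P_y$.

In the metrizable variant let $A_0=\mathbb R\setminus\mathbb Q$ and $A_1=\mathbb Q$,
with an arbitrary enumeration $\iota$. Let $\F_a$ be the trace, on the other set, of the
neighborhood filter of $a$ in $\mathbb R$. Then \bla{i} is clear. Each
$P_x$ contains all rationals $y$ with $|x-y|<1/n_x$, for some $n_x\in\N$. By Baire's
theorem there are $n$ and an open interval $J$, of length less than $1/n$,
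in which the points $x$ with $n_x=n$ are dense. Take a rational $y\in J$. The set $P_y$
contains a point $x\in J$ with $n_x=n$, and then $y\in P_x$.
\end{proof}

Let us put
\[
E=A_0\times A_1\times\N,\qquad B_*=A_0\sqcup A_1\sqcup E.
\]
We think of $(x,y,k)\in E$ as the $k$-th edge joining the vertices $x$ and $y$. The
points of $E$ are declared to be isolated. Basic neighborhoods of $x\in A_0$ and
$y\in A_1$ are, respectively, the sets
\begin{align*}
&\{x\}\cup\{(x,y',k): y'\in P,\ k\in\N\},&&P\in\F_x,\\
&\{y\}\cup\{(x',y,k): x'\in P,\ k\geq m\},&&P\in\F_y,\ m\in\N.
\end{align*}
Since the filters are free, all points and all these neighborhoods are closed. Thus
$B_*$ is a zero-dimensional Tychonoff space. It is covered by the open sets
\[
U_0=A_0\cup E,\qquad U_1=A_1\cup E.
\]

\begin{lem}\label{lem:base}
\bla{i} The sets $A_0$ and $A_1$ have no disjoint neighborhoods in $B_*$.

\bla{ii} In the metrizable variant, $U_0$ and $U_1$ are metrizable.
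\end{lem}
\begin{proof}
Let a basic neighborhood of each vertex be given, and let $x,y$ be as in
Lemma~\ref{lem:filters}\,\bla{ii}. For large $k$ the edge $(x,y,k)$ lies in the
neighborhoods of both $x$ and $y$. This proves \bla{i}.

Each $U_i$ is a topological sum of subspaces consisting of one vertex and all
edges ending in it. In the metrizable variant such a subspace is Hausdorff and first countable, and has
only one non-isolated point. It has therefore a $\sigma$-discrete base of clopen sets, and
is metrizable.
\end{proof}

\subsection{Bundles With Small Transition Functions}

For the fixed $W\in\W$, let $p\colon X_W\to B_*$ be the locally trivial principal bundle
obtained by gluing $U_0\times G$ and $U_1\times G$ as follows. For $e=(x,y,k)$,
the point $(e,h)$ of the first chart is identified with the point $(e,c_kh)$ of the second.
The space $X_W$ is Tychonoff, since $B_*$ is covered by clopen sets over which it is
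a product.

Let $u_i\colon p^{-1}(U_i)\to G$ be the coordinate in the chart $U_i\times G$. We extend both
maps to the whole of $X_W$ by requiring that $u_0=u_1$ over the vertices. The extended maps
are equivariant, but $u_i$ need not be continuous outside $p^{-1}(U_i)$. We
have
\begin{equation}\label{small}
u_1(z)\in Wu_0(z)\qquad(z\in X_W).
\end{equation}
Let us define a function $\theta\colon X_W\to[0,1]$ by
\[
\theta(z)=\begin{cases}
0&\text{if } p(z)\in A_0,\\
1-\beta_{\iota(y)}\bigl(u_0(z)\bigr)&\text{if } p(z)=(x,y,k),\\
1&\text{if } p(z)\in A_1.
\end{cases}
\]

\begin{lem}\label{lem:theta}
\bla{i} The function $\theta$ is continuous. It equals $0$ on a neighborhood of
$p^{-1}(A_0)$, and it equals $1$ on a neighborhood of $p^{-1}(A_1)$.

\bla{ii} The bundle $X_W$ has no continuous section over $B_*$.

\bla{iii} In the metrizable variant, $X_W$ is metrizable.
\end{lem}
\begin{proof}
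Continuity over $E$ is evident. Let us consider a point $(x,h)\in A_0\times G$ of the
first chart. By Lemmas~\ref{lem:beta}\,\bla{ii} and~\ref{lem:filters}\,\bla{i},
there are a neighborhood $N$ of $h$ and a set $P\in\F_x$ such that
$\beta_{\iota(y)}=1$ on $N$ for all $y\in P$. Hence $\theta=0$ on the product of
$N$ and the corresponding neighborhood of $x$.

Next, let $(y,h)\in A_1\times G$ be a point of the second chart. The set
$Z=\{\beta_{\iota(y)}\neq0\}$ is wandering. So there are a neighborhood $N$ of $h$
and $m\in\N$ such that $N\cap c_kZ=\varnothing$ for $k\geq m$. If $p(z)=(x,y,k)$
with $k\geq m$, and if $u_1(z)\in N$, then $u_0(z)=c_k^{-1}u_1(z)\notin Z$. Thus
$\theta(z)=1$, and \bla{i} follows.

If $s$ were a continuous section, the continuous function $\theta s$ would be $0$ on $A_0$ and $1$
on $A_1$. This is excluded by Lemma~\ref{lem:base}\,\bla{i}.

Finally, the closed sets $\{\theta\leq1/2\}$ and $\{\theta\geq1/2\}$ cover $X_W$. They
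lie in $U_0\times G$ and $U_1\times G$ respectively. In the metrizable variant both
are metrizable, and a space covered by two closed metrizable subspaces is
metrizable \cite[4.4.19]{E}.
\end{proof}

The function $\theta$ allows us to interpolate between the two coordinates. Let $d$ be
a bounded continuous right-invariant pseudometric on $G$. We define
$\phi_d\colon G\to\ell^\infty(G)$ by $\phi_d(g)=d(g,\,\cdot\,)$, so that
$\|\phi_d(g)-\phi_d(h)\|=d(g,h)$. Let
\begin{equation}\label{Phi}
\Phi_d(z)=\bigl(1-\theta(z)\bigr)\phi_d\bigl(u_0(z)\bigr)+\theta(z)\,\phi_d\bigl(u_1(z)\bigr).
\end{equation}

\begin{lem}\label{lem:Phi}
The map $\Phi_d\colon X_W\to\ell^\infty(G)$ is continuous, and
\begin{equation}\label{est}
\bigl\|\Phi_d(z)-\phi_d\bigl(u_0(z)\bigr)\bigr\|\leq\sup_{c\in W}d(c,1)\qquad(z\in X_W).
\end{equation}
\end{lem}
\begin{proof}
Over $E$ all the terms of \eqref{Phi} are continuous. Near a point of $p^{-1}(A_i)$ we have
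$\Phi_d=\phi_du_i$, by Lemma~\ref{lem:theta}\,\bla{i}, and $u_i$ is continuous there. The estimate
follows from \eqref{small} and the equality $d(cg,g)=d(c,1)$.
\end{proof}

\subsection{The Limit Orbit}

We now let $W$ vary. Let $I=\W\cup\{\infty\}$. The points of $\W$ are isolated, and
the basic neighborhoods of $\infty$ are the sets
\[
I(O)=\{\infty\}\cup\{W\in\W:W\subseteq O\},\qquad O\in\W.
\]
Since $G$ is not discrete, no $W$ belongs to all of them. Thus $I$ is a Tychonoff space. In
the metrizable variant it is a convergent sequence. Let
\[
B=\{\infty\}\sqcup(\W\times B_*).
\]
Each $\{W\}\times B_*$ is an open subspace with the topology of $B_*$. The basic neighborhoods of
$\infty$ are the preimages $B(O)$ of the sets $I(O)$ under the obvious map $B\to I$.
Again, $B$ is a zero-dimensional Tychonoff space.

As a $G$-set, the total space is
\[
X=(\{\infty\}\times G)\sqcup\bigsqcup_{W\in\W}X_W .
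\]
It has natural projections $p\colon X\to B$ and $\nu\colon X\to I$. The maps $u_0$ and
$\Phi_d$, already given on each $X_W$, are extended to $X$ by
\[
u_0(\infty,g)=g,\qquad\Phi_d(\infty,g)=\phi_d(g).
\]
Further, let $r_W\colon X\to X_W\sqcup\{*\}$ be the map which is the identity on $X_W$ and sends
everything else to the isolated point $*$.

Let $\mathcal D$ be a family of bounded continuous right-invariant pseudometrics generating the topology of
$G$. In the metrizable variant we take a single metric. We endow $X$ with the weakest
topology for which the maps
\begin{equation}\label{maps}
\nu,\qquad r_W\quad(W\in\W),\qquad\Phi_d\quad(d\in\mathcal D)
\end{equation}
are continuous.

\begin{lem}\label{lem:top}
\bla{i} The space $X$ is Tychonoff. In the metrizable variant it is metrizable.

\bla{ii} Each $X_W$ is an open subspace of $X$, with its original topology.

\bla{iii} A net $z_i$ converges to $(\infty,g)$ iff $\nu(z_i)\to\infty$ and $u_0(z_i)\to g$.
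\end{lem}
\begin{proof}
The maps \eqref{maps} separate points and take values in Tychonoff spaces. In the metrizable variant there
are countably many of them, and their targets are metrizable. This gives \bla{i}.

All these maps are continuous on $X_W$, by Lemma~\ref{lem:Phi}, and $r_W$ is
the identity there. Also $X_W=r_W^{-1}(X_W)$ is open. This gives \bla{ii}.

Both conditions compared in \bla{iii} include $\nu(z_i)\to\infty$, so let us assume this.
For each $W$ we then have $r_W(z_i)=*$ eventually. By \eqref{est},
$\Phi_d(z_i)-\phi_d\bigl(u_0(z_i)\bigr)\to0$ for each $d$. Hence
$z_i\to(\infty,g)$ iff $d\bigl(u_0(z_i),g\bigr)\to0$ for all $d\in\mathcal D$.
\end{proof}

\begin{pro}\label{pro:big}
The space $X$ is a principal $G$-space with orbit space $B$. It has no continuous section over
any neighborhood of $\infty$.
\end{pro}
\begin{proof}
Over the open set $B\setminus\{\infty\}$ the space $X$ is a sum of locally trivial bundles. So we
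only have to examine the points lying over $\infty$.

The map $\nu$ is invariant, while $u_0$ is equivariant and maps every fiber of $p$ bijectively onto
$G$. In particular the action is free, its orbits are the fibers of $p$, and
\[
\tau(z,z')=u_0(z)^{-1}u_0(z').
\]
Lemma~\ref{lem:top}\,\bla{iii} now shows that the action, the projection $p$ and the map
$\tau$ are continuous at the points in question. It also shows that the sets
\[
\{z\in X:\nu(z)\in I(O),\ u_0(z)\in Og\},\qquad O\in\W,
\]
form a base of (not necessarily open) neighborhoods of $(\infty,g)$. Such a set is mapped by $p$
onto $B(O)$. Therefore $p$ is open, and $B$ is the orbit space.

Finally, each neighborhood of $\infty$ contains some $\{W\}\times B_*$. By
Lemma~\ref{lem:theta}\,\bla{ii} there is no continuous section over this set.
\end{proof}

\section{The Characterization of Lie Groups}

We are ready to collect the results of the three preceding sections.

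\begin{thm}\label{thm:main}
For a Hausdorff topological group $G$ the following are equivalent:

\smallskip
\bla{i} $G$ is a finite-dimensional Lie group.

\smallskip
\bla{ii} Every Tychonoff principal $G$-space is locally trivial.

\smallskip
\bla{iii} Every Tychonoff principal $G$-space with Tychonoff orbit space is locally trivial.

\smallskip\noindent
If $G$ is metrizable, these conditions are also equivalent to

\smallskip
\bla{iv} Every metrizable principal $G$-space with Tychonoff orbit space is locally trivial.

\smallskip\noindent
If $G$ is locally precompact, they are also equivalent to

\smallskip
\bla{v} Every Tychonoff principal $G$-space with compact orbit space is locally trivial.
\end{thm}
\begin{proof}
By Proposition~\ref{pro:lie}, \bla{i} implies \bla{ii}. Evidently \bla{ii} implies the remaining
conditions.

Let us assume that $G$ is not a Lie group. If $G$ is not locally precompact, then
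Proposition~\ref{pro:big} and Lemma~\ref{lem:top} show that \bla{iii} fails. For metrizable $G$, the
metrizable variant shows that \bla{iv} fails.

If $G$ is not complete, then Proposition~\ref{pro:incomplete} with a compact base shows
that \bla{iii} and \bla{v} fail. For metrizable $G$, the same proposition with a metrizable base
shows that \bla{iv} fails.

In the remaining case $G$ is complete and locally precompact, hence locally compact. By
Theorem~\ref{thm:lc} the space $X_G$ violates \bla{iii} and \bla{v}. It also violates \bla{iv} if $G$ is
metrizable.
\end{proof}

\section{Examples, Remarks \& Complements}

\subsection{Banach Spaces}

An infinite-dimensional Banach--Lie group is metrizable and not locally compact. By
Theorem~\ref{thm:main} it acts freely and properly on a metrizable space
which is not locally trivial. This applies already to the additive group of a Hilbert space.

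Such an example cannot have a paracompact base. The following proposition is an instance of Michael's
method of successive approximations \cite{M}. We include it to show that local precompactness cannot be
dropped from Theorem~\ref{thm:main}\,\bla{v}.

\begin{pro}
Let $G$ be the additive group of a Banach space. Every principal $G$-space with paracompact
orbit space is trivial.
\end{pro}
\begin{proof}
Let us call an equivariant map $u\colon X\to G$ \emph{$\varepsilon$-continuous} if each point has a
neighborhood whose image has diameter less than $\varepsilon$. By equivariance, it is enough to check this
at one point of each orbit.

Let $\delta>0$. For each $b\in B$ we choose a point $z_b$ over $b$, and an open neighborhood $Z_b$ of $z_b$ such that
$\|\tau\|<\delta$ on $Z_b\times_BZ_b$. Let $v_b$ be an equivariant map on $Z_b+G$ which, on each orbit,
vanishes at some point of $Z_b$. Then $\|v_b\|<\delta$ on $Z_b$. Let $(\psi_b)$ be a locally finite
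partition of unity with supports in the sets $p(Z_b)$. The map
\[
u'=\sum_b(\psi_b\circ p)\,v_b
\]
is equivariant and $3\delta$-continuous.

If an $\varepsilon$-continuous map $u$ is already given, we can arrange that $u(z_b)=0$ and that
$\|u\|<\varepsilon$ on $Z_b$. The difference $u-v_b$ is constant on orbits, so its norm is less than $\varepsilon$.
Hence $\|u-u'\|\leq\varepsilon$. Iterating, we obtain $2^{-n}$-continuous maps $u^{(n)}$ with
$\|u^{(n)}-u^{(n+1)}\|\leq2^{-n}$. Their uniform limit is continuous and equivariant, and
Lemma~\ref{lem:triv} applies.
\end{proof}

Thus the class of groups which behave well over paracompact bases is strictly larger than the class of Lie
groups. We do not determine it here.

\subsection{Relations to Earlier Work}

Chirvasitu first proved that a compact group is a Lie group if all its actions on compact Hausdorff spaces
have tubes around all orbits \cite[Theorem 2.1]{C1}. In \cite[Theorem A]{C2} he obtained the same
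conclusion from weaker information, in two situations. Free actions suffice if the
abelianization of the identity component is metrizable. Actions with constant central isotropy suffice if
the group is connected. Corollary~\ref{cor:compact} removes both hypotheses, since a free action has
constant central isotropy.

Products of compact spaces on which the Lie quotients act freely already serve as test spaces in \cite{C1,C2}.
In \cite{C2} the semisimple part is handled by equivariant index estimates, and the abelian part by
identifying it with a torus. The metrizability hypothesis enters at the latter step. In Section 3 no such
decomposition is made. The product is used only to produce a null-homotopy, after which the problem is reduced
to the theory of locally contractible groups \cite{HN,HK}. The lifting of a contraction through the
covering $\varphi$ is borrowed from these two papers.

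The proof of Lemma~\ref{lem:diag} follows the construction of Bernstein sets. The space $B_*$ is a variant of
classical non-normal spaces: of the Tychonoff plank in the general case, and of Heath's $V$-space \cite{H}
in the metrizable case. Attaching to one limit a family of spaces on which smaller and smaller group elements
act in an essential way is the idea of Megrelishvili's equivariant fan. Megrelishvili and Scarr \cite{MS} used the
failure of local precompactness, for $\aleph_0$-bounded groups, to construct Tychonoff $G$-spaces without equivariant
compactifications. In the present problem the action must in addition be free and proper. This is what leads to
the twisted bundles $X_W$ and to the interpolation formula \eqref{Phi}.

\appendix
\section{Wandering Covers of Metrizable Groups}

Here we complete the proof of Lemma~\ref{lem:beta}. The set $V$ and the elements $c_k$ are those of
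\eqref{sep}.

\begin{lem}
If $G$ is metrizable, then it is the union of an increasing sequence of wandering open sets.
\end{lem}
\begin{proof}
Finite unions of wandering sets are wandering, so it is enough to find a countable wandering open
cover.

Let $\Gamma$ be the countable subgroup generated by the elements $c_k$, and let $H$ be its closure. The space
$H\backslash G$ of cosets $Hg$ is metrizable, and the projection $q\colon G\to H\backslash G$ is open. By
Bing's theorem \cite[4.4.8]{E}, this space has a base $\bigcup_{j\in\N}\U_j$, where each $\U_j$ is a
discrete family of non-empty open sets. For each member $U$ of the base we choose $g_U\in q^{-1}(U)$. Let
\[
F_{j,\gamma}=\bigcup_{U\in\U_j}\bigl(V\gamma g_U\cap q^{-1}(U)\bigr),\qquad j\in\N,\ \gamma\in\Gamma.
\]
These are countably many open sets.

Let us check that $F_{j,\gamma}$ is wandering. Each point of $G$ has a neighborhood $N$ which meets $q^{-1}(U)$ for at
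most one $U\in\U_j$. The sets $q^{-1}(U)$ are invariant under left multiplication by the elements $c_k$. Therefore
either $N$ misses all the sets $c_kF_{j,\gamma}$, or
\[
N\cap c_kF_{j,\gamma}\subseteq c_kV\gamma g_U
\]
for that one $U$ and all $k$. Since $V\gamma g_U$ is wandering, a smaller neighborhood meets only finitely many
of these sets.

Finally, let $h\in G$. There are $j$ and $U\in\U_j$ such that $q(h)\in U\subseteq q(Vh)$. Then $Hg_U$
meets the open set $Vh$, and hence so does its dense subset $\Gamma g_U$. If $\gamma g_U\in Vh$ then
$h\in V\gamma g_U$, because $V$ is symmetric. Thus $h\in F_{j,\gamma}$.
\end{proof}

\end{document}
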